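\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cb}{C_{\mathrm b}}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
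\newtheorem{example}[lemma]{Example}

\begin{document}

\title[A Hille--Yosida theorem for harmonic extensions]
{A Hille--Yosida theorem for the harmonic extension problem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34G10, Secondary 47A60, 47D06}
\keywords{fractional powers, incomplete Cauchy problem, Dirichlet-to-Neumann operator}

\begin{abstract}
For every order $\alpha$ with $\Re\alpha>0$ we determine all closed operators $A$ in a Banach space
for which each vector has exactly one bounded harmonic extension.
They are the operators that have a Liouville property and a square root $B$ obeying an estimate of Hille--Yosida type.
For $\Re\alpha<1$ the closure of the Dirichlet-to-Neumann operator is then a multiple of $B^{2\alpha}$.
For $\Re\alpha\le 1/2$ this class is strictly larger than that of densely defined sectorial operators, and it depends on $\alpha$.
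\end{abstract}

\maketitle

\section{Introduction}

The harmonic extension approach describes fractional powers of an operator by a differential equation in one additional variable.
Given a closed linear operator $A$ in a complex Banach space $X$ and $x\in X$, one looks for a bounded solution of
\begin{equation}\label{P}
 u''(t)+\frac{1-2\alpha}{t}u'(t)=Au(t)\quad(t>0),\qquad u(0)=x. \tag{$\mathrm P_\alpha$}
\end{equation}
Boundedness takes the place of a second initial condition. For $0<\Re\alpha<1$ one expects that
\begin{equation}\label{limit}
 -\lim_{t\to0+}t^{1-2\alpha}u'(t)=c_\alpha A^\alpha x,\qquad
 c_\alpha:=\frac{\Gamma(1-\alpha)}{2^{2\alpha-1}\Gamma(\alpha)} .
\end{equation}

For $\alpha=1/2$ the problem goes back to Balakrishnan \cite{Bal}.
He solved it for densely defined sectorial $A$ by $u(t)=\e^{-t\sqrt A}x$.
He also proved a converse: for a densely defined operator with non-empty resolvent set, unique solvability produces a semigroup
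whose generator is a square root of $A$.
Further results on this case are in \cite{deL,PS}, and \cite{Dore} treats a bounded interval.

For the Laplacian and $0<\alpha<1$ the method is due to Molchanov and Ostrovskii \cite{MO} and to Caffarelli and Silvestre \cite{CS}.
It was carried over to non-negative selfadjoint operators in \cite{ST}, to generators of tempered integrated semigroups in \cite{GMS},
and to operators given by forms in \cite{AEW}.
Meichsner and Seifert \cite{MS} then proved existence, uniqueness and \eqref{limit}, with equality of domains,
for all densely defined sectorial operators and $0<\Re\alpha<1$.
In \cite[Section~7]{MS} they conjectured that Balakrishnan's converse has a counterpart for \eqref{P}.
Other work treats higher powers \cite{BS} or replaces the Bessel operator by a Krein string \cite{HL,KM}.
In all the works named in this paragraph the operator is sectorial.

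We replace this sufficient condition by one that is necessary and sufficient.
Call \eqref{P} \emph{well posed} if it has exactly one bounded solution, in the sense of Definition~\ref{def:sol}, for each $x\in X$.
Our main result (Theorem~\ref{thm:main}) says that, for every closed operator $A$ and every $\alpha$ with $\Re\alpha>0$,
the problem is well posed if and only if the following two conditions hold.
\begin{enumerate}[leftmargin=3.2em]\itemsep3pt
 \item[$(\mathrm H_\alpha)$] $A=B^2$ for a densely defined sectorial operator $B$ with
 \begin{equation}\label{HY}
  \sup\bigl\{\norm{(1+nsB)^{\alpha-\frac12}(1+sB)^{-n}} : s>0,\ n\in\N,\ n\ge\Re\alpha\bigr\}<\infty .
 \end{equation}
 \item[$(\mathrm L_\alpha)$] Every $v\in C^2(\R;X)$ with values in $\D(A)$ that satisfies $v''=Av$ and
 $\norm{v(t)}=O(\abs t^{\frac12-\Re\alpha})$ as $\abs t\to\infty$ is constant.
\end{enumerate}
Neither a dense domain nor a non-empty resolvent set is assumed.
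Condition $(\mathrm H_\alpha)$ gives existence (Theorem~\ref{thm:ex}), and $(\mathrm L_\alpha)$ by itself is equivalent to uniqueness (Theorem~\ref{thm:un}).
In the well-posed case $B$ is unique, and for $\Re\alpha<1$ the Dirichlet-to-Neumann operator has closure $c_\alpha B^{2\alpha}$ (Theorem~\ref{thm:dtn}).
The theorems of \cite{MS} are the special case $B=\sqrt A$.
We also obtain the conjectured converse, in the form made precise in Corollary~\ref{cor:sect} and Remark~\ref{rem:conj}.

For $\alpha=1/2$, estimate \eqref{HY} is the Hille--Yosida condition for a bounded $C_0$-semigroup.
For $\Re\alpha>1/2$ it leads back to sectorial operators $A$, so the main interest lies in the range $\Re\alpha\le1/2$.
There $-B$ need not generate a $C_0$-semigroup, and as $\Re\alpha$ decreases, existence becomes easier while uniqueness becomes harder.
In fact, every subinterval of $(0,1/2]$, even a single point, is the set of real $\alpha$ for which \eqref{P} is well posed
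for some Hilbert space operator.

The semigroup in the case $\alpha=1/2$ comes from translation invariance, which is lost for all other $\alpha$.
We use instead a hyperbolic variant of the generalised translations of Delsarte and Levitan \cite{Lev}.
Together with uniqueness it turns the solution operators into a functional calculus, from which $B$ can be read off.

Sections~2 and~3 provide the functional calculus and the special functions we need.
Existence and uniqueness are the subject of Sections~4 and~5, and Section~6 completes the characterisation.
Section~7 identifies the Dirichlet-to-Neumann operator, and Section~8 contains the examples.

\section{Sectorial operators and regularised semigroups}

Throughout, $\Re\alpha>0$ and
\[
 \beta:=\tfrac12-\alpha,\qquad L:=\partial_t^2+\frac{2\beta}{t}\partial_t .
\]
We write $S_\theta:=\{z\ne0:\abs{\arg z}<\theta\}$, and $z$ also denotes the identity function. Constants $C$ may change from line to line.

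\begin{defi}
A closed operator $B$ is \emph{sectorial} if $(-\infty,0)\subseteq\rho(B)$ and $\sup_{\lambda>0}\norm{\lambda(\lambda+B)^{-1}}<\infty$.
It is \emph{tempered} if $\lambda+B$ is invertible for $\Re\lambda>0$ and, for some $p\in\N_0$,
\begin{equation}\label{temp}
 \norm{(\lambda+B)^{-1}}\le C\abs\lambda^p(\Re\lambda)^{-p-1}\qquad(\Re\lambda>0).
\end{equation}
\end{defi}

A tempered operator is sectorial of angle at most $\pi/2$.

Let $\E$ be the algebra of holomorphic functions $f$ on $\C\setminus(-\infty,0]$ for which there are $f(0),f(\infty)\in\C$ and $\varepsilon>0$
such that, in every sector $S_\theta$ with $\theta<\pi$, we have $f(z)-f(0)=O(\abs z^\varepsilon)$ at $0$ and
$f(z)-f(\infty)=O(\abs z^{-\varepsilon})$ at infinity.
Let $\PP$ be the algebra of all $f$ with $(1+z)^{-n}f\in\E$ for some $n$.
Both are invariant under dilations and under $z\partial_z$.
If $b\in\E$, $b(\infty)\neq0$ and $\gamma\in\C$, then
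\begin{equation}\label{bezout}
 1=f_1b+f_2\,(1+z)^\gamma\qquad\text{for some }f_1,f_2\in\E .
\end{equation}
Indeed, with $d:=1-b/b(\infty)$ we have $1=(b/b(\infty))\sum_{j<m}d^j+d^m$, and $d^m(1+z)^{-\gamma}\in\E$ for large $m$.

Let $B$ be densely defined and sectorial, and put $\D:=\bigcap_n\D(B^n)$.
We use the sectorial calculus as in \cite[Chapters~2 and~3]{Haase}; see also \cite{MaSa}.
The space $\D$ is dense, and it is a core for $B^\gamma$ if $\Re\gamma>0$.
The operators $f(B)$, $f\in\PP$, leave $\D$ invariant, and $f\mapsto f(B)|_{\D}$ is an algebra homomorphism.
Scaling and dominated convergence in the Cauchy integral give the following two facts, which we use freely.
\begin{itemize}
 \item If $f\in\E$, then $\sup_{t>0}\norm{f(tB)}<\infty$.
 \item If $f\in\PP$ and $n$ is large, then $f(tB)(1+B)^{-n}$ is smooth in $t>0$ and tends to $f(0)(1+B)^{-n}$ as $t\to0$, both in operator norm.
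 On $\D$ we have $t\partial_tf(tB)=(zf')(tB)$.
\end{itemize}
The norm of an operator defined on $\D$ always refers to the norm of $X$. If it is finite, we extend the operator to $X$.

The next lemma is the usual construction of a regularised semigroup by the half-plane calculus, cf.\ \cite{BHM}.

\begin{lemma}\label{lem:sg}
Let $B$ be densely defined and tempered, and let $N:=p+2$.
There is a semigroup $(\e^{-tB})_{t\ge0}$ of linear maps on $\D$, commuting with $f(B)$ for $f\in\PP$, such that for $x\in\D$ and $\nu>0$
\[
 \partial_t\e^{-tB}x=-B\e^{-tB}x,\qquad \int_0^\infty \e^{-\nu t}\e^{-tB}x\dd t=(\nu+B)^{-1}x .
\]
Moreover, $\sup_{t>0}\norm{(1+tB)^{-N}\e^{-tB}}<\infty$.
\end{lemma}

\begin{proof}
For $t\ge0$ and $0<\omega<\mu$ put
\begin{equation}\label{W}
 W_\mu(t):=\frac1{2\pi i}\int_{\omega-i\infty}^{\omega+i\infty}\frac{\e^{\lambda t}}{(\mu-\lambda)^N}(\lambda+B)^{-1}\dd\lambda .
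\end{equation}
The integral converges absolutely and does not depend on $\omega$.
So $W_\mu$ is norm continuous and $O(\e^{\omega t})$ for every $\omega>0$.
By Fubini's theorem and the residues to the right of the contour, its Laplace transform is $(\nu+B)^{-1}(\mu+B)^{-N}$.
Hence $\e^{-tB}x:=W_\mu(t)(\mu+B)^Nx$ has Laplace transform $(\nu+B)^{-1}x$.
By uniqueness of Laplace transforms it does not depend on $\mu$ and satisfies $\e^{-tB}x=x-\int_0^t\e^{-sB}Bx\dd s$.
The semigroup law follows by differentiating $s\mapsto\e^{-(t-s)B}\e^{-sB}x$.
Finally, $(1+tB)^{-N}\e^{-tB}=t^{-N}W_{1/t}(t)$.
The substitution $\lambda=\zeta/t$, $\Re\zeta=1/2$, and \eqref{temp} bound this independently of $t$.
\end{proof}

For $F=f\e^{-z}$ with $f\in\PP$ we set $F(tB):=f(tB)\e^{-tB}$ on $\D$. Then, for $x\in\D$,
\begin{equation}\label{diff}
 \lim_{t\to0+}F(tB)x=F(0)x,\qquad t\partial_tF(tB)x=(zF')(tB)x,
\end{equation}
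and for all large $M$
\begin{equation}\label{crude}
 \sup_{t>0}\norm{(1+tB)^{-M}F(tB)}<\infty .
\end{equation}

\begin{lemma}\label{lem:an}
Let $B$ be densely defined and tempered, and let $\Re\gamma>0$.
Then $-B$ generates an analytic $C_0$-semigroup if and only if $\norm{(1+tB)^\gamma\e^{-tB}}$ is bounded on bounded subsets of $(0,\infty)$.
It generates a bounded analytic semigroup if and only if this norm is bounded on $(0,\infty)$.
\end{lemma}

\begin{proof}
Assume the bound and choose $m\in\N$ with $m\Re\gamma>1$. Taking $m$-th powers bounds $(1+tB)^{m\gamma}\e^{-mtB}$.
Since $(1+z)^{-m\gamma}$ and $z(1+z)^{-m\gamma}$ lie in $\E$, we get the corresponding bounds for $\e^{-tB}$ and $tB\e^{-tB}$.
Thus $\e^{-tB}$ extends to a $C_0$-semigroup. Its generator is $-B$, because $\D$ is dense and invariant.
The bound on $tB\e^{-tB}$ is the standard criterion for (bounded) analyticity \cite[Section~3.7]{ABHN}.
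Conversely, that criterion bounds $(1+tB)^n\e^{-tB}$ for each $n$, and $(1+z)^{\gamma-n}\in\E$ for $n>\Re\gamma$.
\end{proof}

\begin{prop}\label{prop:HY}
A densely defined sectorial operator $B$ satisfies \eqref{HY} if and only if it is tempered and
\begin{equation}\label{S}
 \sup_{t>0}\norm{(1+tB)^{-\beta}\e^{-tB}}<\infty .
\end{equation}
\end{prop}

\begin{proof}
Assume \eqref{HY}. In the factorisation
\[
 (1+sB)^{-n-1}=\bigl[(1+nsB)^{-\beta}(1+sB)^{-n}\bigr]\,(1+nsB)^{\beta-1}\,\bigl[n-(n-1)(1+sB)^{-1}\bigr]
\]
the middle factor is uniformly bounded, as $(1+z)^{\beta-1}\in\E$.
Using sectoriality for small $n$, we get $\norm{(\nu+B)^{-n}}\le Cn\nu^{-n}$ for all $n\ge1$ and $\nu>0$.
Given $\Re\lambda>0$, take $\nu:=\abs\lambda^2/\Re\lambda$.
Then $\abs{\nu-\lambda}^2=\nu^2-\abs\lambda^2$, so $\nu-\abs{\nu-\lambda}\ge\frac12\Re\lambda$.
The Neumann series at $\nu$ therefore converges and gives
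\[
 \norm{(\lambda+B)^{-1}}\le C\nu(\nu-\abs{\nu-\lambda})^{-2}\le4C\abs\lambda^2(\Re\lambda)^{-3}.
\]
So in both directions $B$ is tempered. Differentiating the Laplace transform yields
\begin{equation}\label{PW}
 (1+\tfrac tnB)^{-n}x=\int_0^\infty\gamma_n(r)\e^{-rtB}x\dd r\quad(x\in\D),\qquad\gamma_n(r):=\frac{n^nr^{n-1}\e^{-nr}}{(n-1)!}.
\end{equation}
The probability densities $\gamma_n$ concentrate at $r=1$, and $\int\gamma_n(r)r^b\dd r\to1$ for every real $b$.
Since the orbits are polynomially bounded, \eqref{PW} tends to $\e^{-tB}x$. Hence \eqref{HY} with $s=t/n$ implies \eqref{S}.

Now assume \eqref{S} and put $f_r:=(1+rz)^\beta(1+z)^{-\beta}$.
On $\D$ we have $r\partial_rf_r(tB)=\beta\,rtB(1+rtB)^{-1}f_r(tB)$ and $f_1=1$.
By Gr\"onwall's inequality, $\norm{f_r(tB)}\le r^b+r^{-b}$ with $b$ independent of $r$ and $t$. By \eqref{PW},
\[
 (1+tB)^{-\beta}(1+\tfrac tnB)^{-n}x=\int_0^\infty\gamma_n(r)f_r(tB)(1+rtB)^{-\beta}\e^{-rtB}x\dd r ,
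\]
which gives a uniform bound for $n\ge b+1$.
Each of the finitely many remaining $n\ge\Re\alpha$ is covered by $(1+nz)^{-\beta}(1+z)^{-n}\in\E$.
\end{proof}

\section{Bessel functions and an integral transform}

Let $I_\alpha$ and $K_\alpha$ be the modified Bessel functions, and put
\[
 \phi(z)=\phi_\alpha(z):=\frac{2^{1-\alpha}}{\Gamma(\alpha)}z^\alpha K_\alpha(z).
\]
The following facts are restatements of formulas in \cite[\S\S10.25--10.31, 10.40, 10.43]{DLMF}. First,
\begin{equation}\label{h}
 \phi_\alpha=h_\alpha\,(1+z)^{\alpha-\frac12}\e^{-z}\quad\text{with}\quad h_\alpha\in\E,\quad h_\alpha(0)=1,\quad h_\alpha(\infty)\ne0 .
\end{equation}
Next, $z^2\phi''+2\beta z\phi'=z^2\phi$. For $z>0$, the bounded scalar solutions of $Lq=z^2q$ are the multiples of $t\mapsto\phi(tz)$,
because the second solution $t^\alpha I_\alpha(tz)$ grows exponentially. Further,
\begin{equation}\label{rec}
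 \phi_{\alpha+1}=\phi_\alpha-\frac{z\phi_\alpha'}{2\alpha},\qquad\text{and}\qquad
 -z\phi_\alpha'=c_\alpha z^{2\alpha}\phi_{1-\alpha}\quad\text{if }\Re\alpha<1 .
\end{equation}
Finally, the Mellin transform of $\phi$ is
\[
 \mathcal M\phi(s):=\int_0^\infty z^{s-1}\phi(z)\dd z=\frac{2^{s-1}\Gamma(\frac s2)\Gamma(\frac s2+\alpha)}{\Gamma(\alpha)}\qquad(\Re s>0).
\]

\begin{lemma}\label{lem:comp}
Let $B$ be densely defined and tempered, $\Re\gamma>0$ and $I\subseteq(0,\infty)$.
Then $\norm{\phi_\gamma(tB)}$ is bounded on $I$ if and only if $\norm{(1+tB)^{\gamma-\frac12}\e^{-tB}}$ is.
\end{lemma}

\begin{proof}
One direction follows from $h_\gamma\in\E$. For the other, \eqref{bezout} with $b=h_\gamma$ gives
$(1+z)^{\gamma-\frac12}\e^{-z}=f_1\phi_\gamma+f_2(1+z)^{-N}\e^{-z}$ with $f_1,f_2\in\E$. Now use Lemma~\ref{lem:sg}.
\end{proof}

\begin{defi}
For a finite complex Borel measure $\mu$ on $[0,\infty)$ put
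\[
 \hat\mu(z):=\int\phi(tz)\,\mu(\mathrm dt)\qquad(z>0),
\]
and let $\A$ be the space of all functions $\hat\mu$. Integrable functions are identified with measures.
Let $\K$ be the space of $k\in C^\infty(0,\infty)$ such that $\abs k_J:=\sum_{j\le J}\norm{(t\partial_t)^jk}_{L^1}<\infty$ for all $J$.
\end{defi}

We fix smooth cut-off functions $\eta_\varepsilon$, supported in $[\varepsilon,2/\varepsilon]$ and equal to $1$ on $[2\varepsilon,1/\varepsilon]$,
such that each $(t\partial_t)^j\eta_\varepsilon$ is bounded uniformly in $\varepsilon$. They show that $\Cc(0,\infty)$ is dense in $\K$.

\begin{lemma}\label{lem:k}\leavevmode
\begin{enumerate}[label=(\alph*)]
 \item The map $\mu\mapsto\hat\mu$ is injective. Hence $\A$ is a Banach space under $\norm{\hat\mu}_{\A}:=\norm\mu$.
 \item For $\Re\lambda>0$ there is $k_\lambda\in\K$ with $\hat k_\lambda=(\lambda+z)^{-1}$.
 For every $J$ there are $C$ and $p$ with $\abs{k_\lambda}_J\le C\abs\lambda^p(\Re\lambda)^{-p-1}$.
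 Moreover, $\int k_1=1$, and $k_\lambda(t)=k_1(\lambda t)$ for $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\theta:=z\phi'$ is bounded on $(0,\infty)$, belongs to $L^1(\mathrm dz/z)$, and
\[
 \int_0^\infty\theta(z)z^{i\tau}\frac{\mathrm dz}z=-\frac{2^{i\tau}\Gamma(1+\frac{i\tau}2)\Gamma(\alpha+\frac{i\tau}2)}{\Gamma(\alpha)}\neq0\qquad(\tau\in\R).
\]
If $\hat\mu=0$, then $\int_{(0,\infty)}\theta(tz)\,\mu(\mathrm dt)=z\hat\mu'(z)=0$, so $\int_{(0,\infty)}t^{-i\tau}\mu(\mathrm dt)=0$ for all $\tau$.
Thus $\mu$ vanishes on $(0,\infty)$, and then $\mu(\{0\})=\hat\mu=0$.

(b) The function $Q(s):=\pi/(\sin(\pi s)\mathcal M\phi(s))$ is holomorphic for $\abs{\Re s}<1$, and $Q(0)=1$.
By Stirling's formula, $\abs{Q(s)}\le C(1+\abs s)^l\e^{-\pi\abs{\Im s}/2}$ for $\abs{\Re s}\le\frac12$ and some $l\in\N$. Hence
\[
 k(t):=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}Q(s)t^{s-1}\dd s
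\]
is holomorphic for $\Re t>0$ and independent of $\sigma\in[-\frac12,\frac12]$. Taking $\sigma=\pm\frac12$ gives
\[
 \abs{(t\partial_t)^jk(t)}\le C_j(\cos\arg t)^{-l-j-1}\min\{\abs t^{-1/2},\abs t^{-3/2}\}.
\]
So $k_\lambda(t):=k(\lambda t)$ satisfies the estimate with $p=l+J$.
By Mellin inversion, $\int_0^\infty k(t)t^{-s}\dd t=Q(s)$ for $\abs{\Re s}<\frac12$.
Thus $\int k=1$, and $\hat k$ has Mellin transform $Q\cdot\mathcal M\phi=\pi/\sin(\pi s)$ for $0<\Re s<\frac12$.
This means that $\hat k=(1+z)^{-1}$.
The formula for $\hat k_\lambda$ follows by scaling for $\lambda>0$, and then by analytic continuation.
\end{proof}

\section{Existence of a bounded solution}

From now on $A$ is a closed linear operator in $X$. The transpose of $L$ is $L^\top\chi:=\chi''-(2\beta\chi/t)'$.

\begin{defi}\label{def:sol}
A \emph{solution} of \eqref{P} is a function $u\in\Cb([0,\infty);X)$ with $u(0)=x$ such that, for all $\chi\in\Cc(0,\infty)$,
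\begin{equation}\label{mild}
 \int_0^\infty\chi u\dd t\in\D(A)\qquad\text{and}\qquad A\int_0^\infty\chi u\dd t=\int_0^\infty(L^\top\chi)u\dd t .
\end{equation}
It is \emph{classical} if it is $C^2$ on $(0,\infty)$. In that case $u(t)\in\D(A)$ and $Lu(t)=Au(t)$ for $t>0$.
\end{defi}

\begin{remark}\label{rem:sol}\leavevmode
\begin{enumerate}[label=(\alph*)]
 \item The solutions, with arbitrary initial values, form a closed subspace of $\Cb([0,\infty);X)$.
 \item Let $A'$ be the set of pairs $(x',y')\in X'\times X'$ with $x'(Ax)=y'(x)$ for all $x\in\D(A)$.
 By the Hahn--Banach theorem, \eqref{mild} says that $L(x'\circ u)=y'\circ u$ in the sense of distributions for all $(x',y')\in A'$.
 The function $x'\circ u$ is then $C^2$ on $(0,\infty)$.
 \item In \cite{MS} it is also required that $u(t)\in\D(A)$ for $t>0$ and $Au\in L^1_{\mathrm{loc}}$.
 By Theorem~\ref{thm:un} this does not affect uniqueness. So unique solvability for all $x\in X$ in that sense implies well-posedness in ours.
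 \item Suppose that $\lambda\in\rho(A)$, and let $R:=(\lambda-A)^{-1}$. Then \eqref{mild} is equivalent to $L(Ru)=ARu$ in distributions.
 Hence \eqref{P} is well posed if and only if every $x\in\D(A)$ has exactly one classical solution that is continuous and bounded
 on $[0,\infty)$ in the graph norm.
\end{enumerate}
\end{remark}

\begin{thm}\label{thm:ex}
Assume $(\mathrm H_\alpha)$. Then $\sup_{t>0}\norm{\phi(tB)}<\infty$, and $u(t):=\phi(tB)x$ is a solution of \eqref{P} for every $x\in X$.
\end{thm}

\begin{proof}
The bound follows from Proposition~\ref{prop:HY} and \eqref{h}.
For $x\in\D$, \eqref{diff} shows that $u$ is continuous at $0$ with value $x$, that it is smooth on $(0,\infty)$, and that
\[
 t^2Lu(t)=(z^2\phi''+2\beta z\phi')(tB)x=(z^2\phi)(tB)x=t^2Au(t).
\]
For general $x$, use the density of $\D$ and Remark~\ref{rem:sol}(a).
\end{proof}

\section{Uniqueness of the solution}

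In this section nothing is assumed about $A$ beyond closedness.
We pass between \eqref{P} and the equation $v''=Av$ on $\R$ by one integral kernel, which is used in both directions.
With the Bessel function $J_\alpha$, put for $\chi\in\Cc(0,\infty)$, $t>0$ and $s\in\R$
\[
 j(t,\xi):=t^\alpha\xi^{-\alpha}J_\alpha(t\xi),\qquad \J_\chi(t,s):=\int_0^\infty\chi(\xi)\e^{is\xi}j(t,\xi)\dd\xi .
\]
Bessel's equation gives $Lj=-\xi^2j$, so that $L\J_\chi=\partial_s^2\J_\chi$.

\begin{lemma}\label{lem:J}\leavevmode
\begin{enumerate}[label=(\alph*)]
 \item For every $\chi$ and $M$ there is $C$ with
 \[
  \abs{\J_\chi(t,s)}\le C\begin{cases}t^{2\Re\alpha}(1+\abs s)^{-M},&t\le1,\\ t^{-\Re\beta}\bigl(1+\bigl|t-\abs s\bigr|\bigr)^{-M},&t\ge1.\end{cases}
 \]
 \item The functions $\psi_\chi(t):=t^{2\beta}\J_\chi(t,0)$ form a dense subspace of $L^1(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $t\le1$, note that $t^{-2\alpha}j(t,\xi)$ is an entire function of $t\xi$, and integrate by parts in $\xi$.
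For $t\ge1$, use Hankel's expansions \cite[\S10.17]{DLMF}.
They give $J_\alpha(y)=y^{-1/2}(a_+(y)\e^{iy}+a_-(y)\e^{-iy})$, where all $(y\partial_y)^na_\pm$ are bounded on $[y_0,\infty)$ for each $y_0>0$.
Thus all $\xi$-derivatives of $a_\pm(t\xi)$ are bounded on the support of $\chi$, uniformly in $t\ge1$.
Integrate by parts against $\e^{i(s\pm t)\xi}$.

(b) By (a), $\psi_\chi$ is $O(t)$ at $0$ and decreases rapidly at infinity.
The subspace is dilation invariant, since $\psi_\chi(ct)=\psi_{\chi(\cdot/c)}(t)$.
Fubini's theorem and the Mellin transform of $J_\alpha$ \cite[10.22.43]{DLMF} give
\[
 \int_0^\infty\psi_\chi(t)t^\zeta\dd t=2^{1-\alpha+\zeta}\frac{\Gamma(1+\frac\zeta2)}{\Gamma(\alpha-\frac\zeta2)}\int_0^\infty\chi(\xi)\xi^{-2-\zeta}\dd\xi
\]
for $-2<\Re\zeta<\Re\alpha-\frac32$. By analytic continuation this holds for $\Re\zeta>-2$.
For each $\zeta\in i\R$ the right-hand side is non-zero for some $\chi$.
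Wiener's Tauberian theorem on the multiplicative group $(0,\infty)$ gives the density.
\end{proof}

\begin{thm}\label{thm:un}
For every closed operator $A$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
 \item The only solution of \eqref{P} with $u(0)=0$ is $u=0$.
 \item The only classical solution of \eqref{P} with $u(0)=0$ is $u=0$.
 \item Condition $(\mathrm L_\alpha)$ holds.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Below we use the inequality $(1+a)^\sigma\le(1+b)^\sigma(1+\abs{a-b})^{\abs\sigma}$ for $a,b\ge0$ and $\sigma=\Re\beta$.

(ii)$\Rightarrow$(iii). Let $v$ be as in $(\mathrm L_\alpha)$, so that $\norm{v(s)}\le C(1+\abs s)^{\Re\beta}$.
As $A$ is closed, $A\int gv=\int g''v$ for $g\in\Cc(\R)$, and hence for every Schwartz function $g$. Put
\[
 u(t):=\int_\R\J_\chi(t,s)v(s)\dd s .
\]
The kernel is a Schwartz function of $s$ that depends smoothly on $t$. So $u$ is smooth and $Lu=Au$.
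By Lemma~\ref{lem:J}(a), $u$ is bounded and tends to $0$ as $t\to0$. Therefore $u=0$.
Dividing by $t^{2\alpha}$ and letting $t\to0$, we obtain
\[
 \mathcal Fv(\chi):=\int_\R\Bigl(\int_\R\chi(\xi)\e^{is\xi}\dd\xi\Bigr)v(s)\dd s=0\qquad(\chi\in\Cc(0,\infty)).
\]
The same applies to $v(-\,\cdot)$. So the Fourier transform $\mathcal Fv$ is supported in $\{0\}$, and $v$ is a polynomial.
It is constant because $\Re\beta<1$.

(iii)$\Rightarrow$(i). Let $u$ be a solution with $u(0)=0$, and put
\[
 v(s):=\int_0^\infty t^{2\beta}\J_\chi(t,s)u(t)\dd t .
\]
By Lemma~\ref{lem:J}(a), $v$ is smooth and $\norm{v(s)}\le C(1+\abs s)^{\Re\beta}$.
Fix $s$ and write $f:=\J_\chi(\cdot,s)$. Since $t\partial_tj=(2\alpha+\xi\partial_\xi)j$, both $f$ and $tf'$ have the form $\J_{\tilde\chi}(\cdot,0)$.
So they are $O(t^{2\Re\alpha})$ at $0$ and decrease rapidly at infinity.
We apply \eqref{mild} to the test function $t^{2\beta}\eta_\varepsilon f$, for which
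\[
 L^\top(t^{2\beta}\eta_\varepsilon f)=t^{2\beta}\eta_\varepsilon Lf+t^{2\beta}(2\eta_\varepsilon'f'+fL\eta_\varepsilon).
\]
The last term is supported in $[\varepsilon,2\varepsilon]\cup[1/\varepsilon,2/\varepsilon]$.
It is $O(1/\varepsilon)$ on the first interval and $O(\varepsilon^2)$ on the second.
As $u(0)=0$, its integral against $u$ tends to $0$.
Since $A$ is closed, $v(s)\in\D(A)$ and $Av(s)=\int t^{2\beta}(Lf)u\dd t=v''(s)$.
By (iii), $v$ is constant, so $0=v'(0)=\int\psi_{i\xi\chi}u\dd t$.
As $\chi$ was arbitrary, Lemma~\ref{lem:J}(b) gives $u=0$.
\end{proof}

Conditions on complete trajectories such as $(\mathrm L_\alpha)$ are familiar from the stability theory of semigroups.
So is the countable spectrum argument in the next proof; see \cite{Vu} and \cite[Chapter~5]{ABHN}.

\begin{corollary}\label{cor:count}
If $\sigma(A)\cap(-\infty,0)$ is at most countable and contains no eigenvalue, then $(\mathrm L_\alpha)$ holds for every $\alpha$.
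\end{corollary}

\begin{proof}
Let $v$ be as in $(\mathrm L_\alpha)$. For $\xi_0\in\R$ and $\chi\in\Cc(\R)$ we have
\begin{equation}\label{FT}
 (\xi_0^2+A)\mathcal Fv(\chi)=\mathcal Fv\bigl((\xi_0^2-\xi^2)\chi\bigr).
\end{equation}
If $-\xi_0^2\in\rho(A)$, then $\mathcal Fv(\chi)=(\xi_0^2+A)^{-n}\mathcal Fv((\xi_0^2-\xi^2)^n\chi)$ for all $n$.
Since $\mathcal Fv$ has finite order, this tends to $0$ when $\chi$ is supported close enough to $\xi_0$.
So the support of $\mathcal Fv$ is countable. If $v$ is not constant, then by Baire's theorem the support has an isolated point $\xi_0\ne0$.
Near it, $\mathcal Fv=\sum_{n\le m}x_n\delta_{\xi_0}^{(n)}$ with $x_m\ne0$.
Taking $\chi=(\xi-\xi_0)^m$ near $\xi_0$ in \eqref{FT} gives $Ax_m=-\xi_0^2x_m$, a contradiction.
\end{proof}

\section{Characterisation of well-posedness}

We first construct the substitute for translations. For $0<\alpha<1/2$, the translate of $u$ by $s$ is the average of $u(r)$, where
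\[
 r=r(s,t,\xi):=\sqrt{s^2+t^2+2st\xi},
\]
over $\xi\ge1$ with weight $(\xi^2-1)^{\beta-1}$. The classical translation in \cite{Lev} averages over $\abs\xi\le1$ instead.
To cover all $\alpha$ we continue the weight analytically and smooth in $s$.

Let $\mathcal G$ be the space of smooth functions $g$ on $[1,\infty)$, scalar or $X$-valued, for which all $(\xi\partial_\xi)^jg$ are bounded.
It is invariant under $\Omega:=(\xi^2-1)\partial_\xi^2+2\beta\xi\partial_\xi$. Fix $J\in\N$ with $J+\Re\beta>0$.

\begin{lemma}\label{lem:m}
There are $w_0,\dots,w_J\in L^1(1,\infty)$ such that the functional $m(g):=\sum_{j}\int_1^\infty w_j\,(\xi\partial_\xi)^jg\dd\xi$
satisfies $m(1)=1$ and $m(\Omega g)=0$ for all $g\in\mathcal G$.
\end{lemma}

\begin{proof}
With $Dg:=-(g/(2\xi))'$ put
\[
 m(g):=\frac{2\sqrt\pi}{\Gamma(\frac12-\beta)\Gamma(\beta+J)}\int_1^\infty(\xi^2-1)^{\beta+J-1}D^Jg\dd\xi .
\]
Since $\xi^{2J}D^J$ is a polynomial of degree $J$ in $\xi\partial_\xi$, this has the required form, and it is holomorphic in $\beta$ for $-J<\Re\beta<\frac12$.
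It therefore suffices to check both identities for $0<\Re\beta<\frac12$.
There, integration by parts allows us to replace $J$ by $0$.
Then $m(1)=1$ is Euler's beta integral, and $m(\Omega g)=0$ follows from $(\xi^2-1)^{\beta-1}\Omega g=((\xi^2-1)^\beta g')'$.
\end{proof}

\begin{prop}\label{prop:tau}
For each $k\in\K$ there is a linear operator $\tau_k$ on $\Cb([0,\infty);X)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
 \item If $u$ is a solution of \eqref{P}, then $\tau_ku$ is a solution with initial value $\int ku\dd t$.
 \item For every finite measure $\mu$ there is a finite measure $k*\mu$ with $\int\tau_ku\dd\mu=\int u\dd(k*\mu)$ for all $u$.
 Moreover, $\norm{k*\mu}\le C\abs k_J\norm\mu$ and $\widehat{k*\mu}=\hat k\hat\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $F_u(t,\xi):=\int_0^\infty k(s)u(r)\dd s$ and $a:=t\xi/(s+t\xi)\in[0,1)$. Then
\[
 \xi\partial_\xi r=a\,s\partial_sr,\qquad \xi\partial_\xi a=-s\partial_sa=a(1-a).
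\]
Integration by parts in $s$ gives
\begin{equation}\label{Fj}
 (\xi\partial_\xi)^jF_u=\int_0^\infty\kappa_j\,u(r)\dd s,\qquad
 \kappa_0:=k,\quad\kappa_{j+1}:=\xi\partial_\xi\kappa_j-(1+s\partial_s)(a\kappa_j).
\end{equation}
By induction, $\kappa_j=\sum_{i\le j}P_{ij}(a)(s\partial_s)^ik$ with polynomials $P_{ij}$ that do not depend on $k$.
Formula \eqref{Fj} holds first for smooth $u$ and $k\in\Cc(0,\infty)$, and then in general by approximation.
So $F_u(t,\cdot)\in\mathcal G$, and we define
\[
 (\tau_ku)(t):=m(F_u(t,\cdot))=\int_1^\infty\!\!\int_0^\infty\sum_{j\le J}w_j(\xi)\kappa_j(s,t,\xi)\,u(r)\dd s\dd\xi .
\]
The kernel has an integrable majorant that is independent of $t$ and has integral at most $C\abs k_J$.
Hence $\tau_ku$ is continuous on $[0,\infty)$ and $\norm{\tau_ku}_\infty\le C\abs k_J\norm u_\infty$.
Since $F_u(0,\cdot)$ is constant, $(\tau_ku)(0)=\int ku$.

(a) By Remark~\ref{rem:sol}(b) it suffices to show that $Lq=f$ implies $L\tau_kq=\tau_kf$ for scalar $q,f\in\Cb[0,\infty)$.
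By density we may take $k\in\Cc(0,\infty)$. Write $q(r)=g(r^2)$, so that $f(r)=4r^2g''+(2+4\beta)g'$. With $L$ acting in $t$,
\begin{align*}
 L[q(r)]&=4(t+s\xi)^2g''+\bigl(2+4\beta+4\beta s\xi/t\bigr)g',\\
 t^{-2}\Omega[q(r)]&=4s^2(\xi^2-1)g''+4\beta(s\xi/t)g' .
\end{align*}
The difference is $f(r)$. Hence, for $\chi\in\Cc(0,\infty)$,
\[
 \int(L^\top\chi)F_q\dd t-\Omega\int t^{-2}\chi F_q\dd t=\int\chi F_f\dd t .
\]
All three integrals belong to $\mathcal G$ by \eqref{Fj}. Applying $m$ removes the second term and proves the claim.

(b) Let $k*\mu$ be the image under $r$ of the measure $\sum_jw_j\kappa_j\dd s\dd\xi\,\mu(\mathrm dt)$.
Only the last identity remains to be shown. Apply (a) with $X=\C$, $A=z^2$ and $u(t)=\phi(tz)$, where $z>0$.
Scalar uniqueness gives $\tau_ku=\hat k(z)u$. Now integrate against $\mu$.
\end{proof}

As $\rho(A)$ may be empty, we also need the Dirichlet Green's function of $1-L$,
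\[
 G(t,s):=t^\alpha s^{1-\alpha}I_\alpha(\min\{t,s\})K_\alpha(\max\{t,s\}).
\]

\begin{lemma}\label{lem:G}
The integral $\int_0^\infty\abs{G(t,s)}\dd s$ is bounded in $t$ and tends to $0$ as $t\to0$.
For $f\in\Cb[0,\infty)$ the function $Gf:=\int_0^\infty G(\cdot,s)f(s)\dd s$ satisfies $(1-L)Gf=f$.
If $q$ and $Lq$ belong to $\Cb[0,\infty)$, then
\begin{equation}\label{green}
 q=G(q-Lq)+q(0)\phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $a:=\Re\alpha$. On $(0,1]$ we have $\abs{I_\alpha(t)}\le Ct^a$ and $\abs{K_\alpha(t)}\le Ct^{-a}$.
On $[1,\infty)$ the bounds are $Ct^{-1/2}\e^t$ and $Ct^{-1/2}\e^{-t}$.
So the integral is bounded for $t\ge1$, and for $t\le1$ it is at most $Ct^2+Ct^{2a}(1+\int_t^1s^{1-2a}\dd s)$.
The equation follows from the Wronskian $I_\alpha'K_\alpha-I_\alpha K_\alpha'=1/t$.
The difference of the two sides of \eqref{green} is bounded, is annihilated by $1-L$ and vanishes at $0$. Hence it is zero.
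\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a closed operator in a Banach space and let $\Re\alpha>0$.
Then \eqref{P} is well posed if and only if $(\mathrm H_\alpha)$ and $(\mathrm L_\alpha)$ hold.
In this case the operator $B$ in $(\mathrm H_\alpha)$ is unique, and the solution is $u(t)=\phi_\alpha(tB)x$.
\end{thm}

\begin{proof}
Theorems~\ref{thm:ex} and~\ref{thm:un} give the sufficiency, the formula for $u$ and the necessity of $(\mathrm L_\alpha)$.
Suppose that \eqref{P} is well posed, and write the solution as $U(t)x$.
By Remark~\ref{rem:sol}(a) and the open mapping theorem, $\sup_t\norm{U(t)}<\infty$. By Lemma~\ref{lem:k}(a),
\[
 \Phi(\hat\mu)x:=\int U(t)x\,\mu(\mathrm dt)
\]
defines a bounded linear map $\Phi$ from $\A$ into the bounded operators on $X$. It satisfies $\Phi(1)=1$ and $\Phi(\phi(t\,\cdot))=U(t)$.

\emph{Step 1: construction of $B$.}
Let $k\in\K$. Uniqueness and Proposition~\ref{prop:tau}(a) give $U(\cdot)\Phi(\hat k)x=\tau_k(U(\cdot)x)$.
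Integrating against a measure, we get $\Phi(g)\Phi(\hat k)=\Phi(\hat kg)$ for all $g\in\A$.
In particular $\Phi(\hat k)$ commutes with $\Phi(\hat\chi)$ for all $\chi\in\Cc(0,\infty)$.
It therefore commutes with every $U(t)$, and so with every $\Phi(g)$.
For $\Re\lambda>0$ put $R(\lambda):=\Phi(\hat k_\lambda)$. By Lemma~\ref{lem:k}(b) and Proposition~\ref{prop:tau}(b), for some $p$ and all $g\in\A$,
\begin{equation}\label{module}
 \Bigl\lVert\frac g{\lambda+z}\Bigr\rVert_{\A}\le\frac{C\abs\lambda^p}{(\Re\lambda)^{p+1}}\norm g_{\A},\qquad
 \Phi\Bigl(\frac g{\lambda+z}\Bigr)=R(\lambda)\Phi(g)=\Phi(g)R(\lambda).
\end{equation}
Thus $R$ satisfies the resolvent identity. As $\lambda\to+\infty$,
\[
 \lambda R(\lambda)x=\int_0^\infty k_1(t)U(t/\lambda)x\dd t\to x .
\]
So the common kernel of the $R(\lambda)$ is trivial and their common range is dense.
Hence $R(\lambda)=(\lambda+B)^{-1}$ for a densely defined operator $B$, which satisfies \eqref{temp} by \eqref{module}.

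\emph{Step 2: $B$ satisfies \eqref{HY}.}
By \eqref{module} and the resolvent identity, the map $\lambda\mapsto g/(\lambda+z)$ is continuous into $\A$.
Point evaluations are continuous on $\A$.
Let $f\in\E$ with $f(0)=f(\infty)=0$, and multiply Cauchy's formula for $f$ on $\partial S_{3\pi/4}$ by $g$.
By \eqref{module} the resulting integral converges absolutely in $\A$. Hence
\begin{equation}\label{consistent}
 fg\in\A,\qquad\Phi(fg)=f(B)\Phi(g)=\Phi(g)f(B)\qquad(g\in\A).
\end{equation}
Adding multiples of $1$ and $(1+z)^{-1}$ extends this to all $f\in\E$.
In the same way, the scalar case of \eqref{W} represents $(1+z)^{-N}\e^{-tz}$ by an absolutely convergent integral in $\A$,
and $\Phi$ maps this function to $W_1(t)$.
Fix $t>0$ and choose $M$ such that $f:=(1+z)^{-M}\e^{tz}\phi(tz)\in\E$. Applying \eqref{consistent} twice, we find
\[
 (1+B)^{-M-N}U(t)=\Phi\bigl((1+z)^{-M-N}\phi(tz)\bigr)=f(B)W_1(t).
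\]
This says that $U(t)=\phi(tB)$ on $\D$.
Since $U$ is bounded, Lemma~\ref{lem:comp} gives \eqref{S}, and Proposition~\ref{prop:HY} gives \eqref{HY}.

\emph{Step 3: $B^2\subseteq A$.}
For $\chi\in\Cc(0,\infty)$ the transform of $L^\top\chi$ is $z^2\hat\chi$. So \eqref{mild} reads $A\Phi(\hat\chi)=\Phi(z^2\hat\chi)$.
For $x=(1+B)^{-2}y$ we get from \eqref{consistent}
\[
 A\Phi(\hat\chi)x=\Phi\bigl(z^2(1+z)^{-2}\hat\chi\bigr)y=\Phi(\hat\chi)B^2x .
\]
Let $\chi$ run through probability densities whose supports shrink to $0$.
Then $\Phi(\hat\chi)\to1$ strongly, so $x\in\D(A)$ and $Ax=B^2x$.

\emph{Step 4: $\D(A)\subseteq\D(B^2)$.}
Let $x\in\D(A)$, $y:=Ax-x$ and $u:=\phi\,x-G(U(\cdot)y)$.
Take $(x',y')\in A'$ and put $q:=x'(U(\cdot)y)$, so that $Lq=y'(U(\cdot)y)$.
By Lemma~\ref{lem:G}, $LGq=Gq-q=GLq-x'(y)\phi$. Therefore
\[
 L(x'\circ u)=x'(x+y)\phi-GLq=x'(Ax)\phi-GLq=y'\circ u .
\]
So $u$ is a solution with $u(0)=x$, which means that
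\begin{equation}\label{Ux}
 U(\cdot)x=\phi\,x-G(U(\cdot)y).
\end{equation}
Let $\nu$ be the finite measure with $\int k_1\,Gf\dd t=\int f\dd\nu$ for all bounded continuous $f$.
Integrating \eqref{green} for $q(t)=\phi(tz)$ against $k_1$ gives $(1+z)^{-1}=(1-z^2)\hat\nu+\frac12$. Thus $\hat\nu=\frac12(1+z)^{-2}$.
Integrating \eqref{Ux} against $k_1$ now gives
\[
 x=2(1+B)^{-1}x+(1+B)^{-2}y .
\]
This shows first that $x\in\D(B)$, and then that $x\in\D(B^2)$. We have proved $(\mathrm H_\alpha)$.

\emph{Step 5: uniqueness of $B$.}
Let $B_1$ also be as in $(\mathrm H_\alpha)$. Both operators have the core $\D=\bigcap_n\D(A^n)$.
The resolvents of $B_1$ map solutions to solutions, so they commute with $U(t)$ and hence with $R(\lambda)$.
Thus $B$ and $B_1$ commute on $\D$. For $x\in\D$, the vector $y:=(B-B_1)x$ therefore satisfies $By=-B_1y$.
Choose an integer $n>1-\Re\beta$, and put $v(t):=\e^{-tB}B^ny$ and $v(-t):=\e^{-tB_1}(-B_1)^ny$ for $t\ge0$.
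Then $v$ is a $C^2$ solution of $v''=Av$ on $\R$. With $f:=z^{1-\beta}(1+z)^{\beta-1}\in\E$ we have
\[
 (1+tB)^\beta B^ny=t^\beta f(tB)(t^{-1}+B)B^{n-1+\beta}y,
\]
and likewise for $B_1$. So \eqref{S} gives $\norm{v(t)}=O(\abs t^{\Re\beta})$, and $v$ is constant by $(\mathrm L_\alpha)$.
Hence $B^{n+1}y=0$. All powers of a sectorial operator have the same kernel, so $By=B_1y=0$. Finally, as $\lambda\to0+$,
\[
 y=\lambda^2(\lambda+B)^{-1}(\lambda+B_1)^{-1}y=\lambda^2\bigl((\lambda+B_1)^{-1}-(\lambda+B)^{-1}\bigr)x\to0 .
\]
Thus $B=B_1$ on $\D$, and so $B=B_1$.
\end{proof}

We can now locate the sectorial operators within this class.

\begin{corollary}\label{cor:sect}
For a closed operator $A$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
 \item $A$ is densely defined and sectorial.
 \item \eqref{P} is well posed for every $\alpha$.
 \item \eqref{P} is well posed for some $\alpha$ with $\Re\alpha>1/2$.
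 \item For some $\alpha$, \eqref{P} is well posed and every solution has a bounded holomorphic extension to some sector $S_\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (i) holds if and only if $A=B^2$, where $-B$ generates a bounded analytic $C_0$-semigroup \cite[Section~3.1]{Haase}.
So (i) implies (ii) by Lemma~\ref{lem:an}, Proposition~\ref{prop:HY} and Corollary~\ref{cor:count}, and it implies (iv) with $\alpha=1/2$.
Clearly (ii) implies (iii), and (iii) implies (i) by \eqref{S} and Lemma~\ref{lem:an}.
Assume (iv). Cauchy's estimates show that $tu'(t)$ is bounded for every solution $u$.
By the uniform boundedness principle and \eqref{diff}, $\sup_t\norm{(z\phi_\alpha')(tB)}<\infty$.
By \eqref{rec}, $\sup_t\norm{\phi_{\alpha+1}(tB)}<\infty$. Lemmas~\ref{lem:comp} and~\ref{lem:an} now give (i).
\end{proof}

\begin{remark}\label{rem:conj}
The conjecture in \cite[Section~7]{MS} concerns initial values in $\D(A)$ and assumes $\rho(A)\ne\emptyset$.
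It asks for a square root of $A$ that governs the solutions, and for sectoriality of $A$ when the solutions are analytic.
By Remark~\ref{rem:sol}(d), Theorem~\ref{thm:main} and Corollary~\ref{cor:sect} provide both,
if continuity and boundedness are understood in the graph norm and analytic means bounded analytic.
Example~\ref{ex:graph} shows that the norm of $X$ would not suffice.
Example~\ref{ex:jordan} shows that the square root need not generate a $C_0$-semigroup.
\end{remark}

\section{Dirichlet-to-Neumann operator}

Let $0<\Re\alpha<1$, let \eqref{P} be well posed, and let $B$ and $u(t)=U(t)x$ be as in Theorem~\ref{thm:main}.
Solutions need not be differentiable, so we consider a difference quotient along with the derivative.

\begin{defi}
We set
\[
 T_\alpha x:=-\lim_{t\to0+}t^{1-2\alpha}u'(t),\qquad \Lambda_\alpha x:=\lim_{t\to0+}2\alpha\,\frac{x-u(t)}{t^{2\alpha}} .
\]
The domain of $T_\alpha$ consists of all $x$ for which $u$ is $C^1$ on $(0,\infty)$ and the first limit exists.
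The domain of $\Lambda_\alpha$ consists of all $x$ for which the second limit exists.
\end{defi}

\begin{thm}\label{thm:dtn}
We have $\overline{T_\alpha}=\Lambda_\alpha=c_\alpha B^{2\alpha}$.
The operator $T_\alpha$ is closed if and only if $\norm{(1+tB)^{\frac12-\alpha}\e^{-tB}}$ is bounded on bounded subsets of $(0,\infty)$.
This holds if $A$ is sectorial or $\alpha=1/2$.
For $\Re\alpha<1/2$ it holds exactly when $-B$ generates an analytic $C_0$-semigroup.
\end{thm}

\begin{proof}
On $\D$ put $V(t):=\phi_{1-\alpha}(tB)$ and $\Psi(t):=2\alpha c_\alpha\int_0^1r^{2\alpha-1}V(rt)\dd r$.
By \eqref{diff} and \eqref{rec}, for $x\in\D$,
\begin{equation}\label{neu}
 -t^{1-2\alpha}u'(t)=c_\alpha V(t)B^{2\alpha}x,\qquad 2\alpha\,\frac{x-u(t)}{t^{2\alpha}}=\Psi(t)B^{2\alpha}x=B^{2\alpha}\Psi(t)x .
\end{equation}
We claim that $\Psi$ is uniformly bounded. By \eqref{crude} there is $M\in\N$ such that $(1+tB)^{-M}V(t)$ is uniformly bounded.
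So is $(1+rtB)(1+tB)^{-1}$ for $0\le r\le1$, and hence so is $(1+tB)^{-M}\Psi(t)$.
Let $g:=1-(1+z)^{-M}$. Then $z^{-2\alpha}g^2\in\E$, and by \eqref{neu}
\[
 g(tB)^2\Psi(t)=2\alpha\,(z^{-2\alpha}g^2)(tB)\,(1-U(t))
\]
is uniformly bounded as well. As $1=g^2+(1+g)(1+z)^{-M}$, the claim follows.
By density, $\Psi(t)\to c_\alpha$ strongly on $X$ as $t\to0$.

Since $\D$ is a core, the difference quotient in \eqref{neu} equals $\Psi(t)B^{2\alpha}x$ for all $x\in\D(B^{2\alpha})$.
Hence $c_\alpha B^{2\alpha}\subseteq\Lambda_\alpha$.
Since $B^{2\alpha}$ is closed, the quotient equals $B^{2\alpha}\Psi(t)x$ for all $x\in X$, and if it converges then $x\in\D(B^{2\alpha})$.
So $\Lambda_\alpha=c_\alpha B^{2\alpha}$.
Integration shows that $T_\alpha\subseteq\Lambda_\alpha$, and $\D\subseteq\D(T_\alpha)$ by \eqref{neu}. Thus $\overline{T_\alpha}=\Lambda_\alpha$.

By Lemma~\ref{lem:comp}, the stated criterion says that $\norm{V(t)}$ is bounded on bounded sets.
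If it is, then $V$ is strongly continuous on $[0,\infty)$, and the identity
\[
 u(t)=x-c_\alpha\int_0^ts^{2\alpha-1}V(s)B^{2\alpha}x\dd s
\]
extends from $\D$ to $\D(B^{2\alpha})$. Hence $T_\alpha=c_\alpha B^{2\alpha}$.

Conversely, let $T_\alpha$ be closed and let $t_0>0$.
For each $y\in X$ the function $t^{1-2\alpha}\partial_tU(t)(1+B)^{-2\alpha}y$ is then defined and bounded on $(0,t_0]$.
By \eqref{neu} and the uniform boundedness principle, $b(B)V(t)$ is bounded on $(0,t_0]$, where $b:=z^{2\alpha}(1+z)^{-2\alpha}\in\E$.
By \eqref{crude}, so is $(1+B)^{-M}V(t)$. As $b(\infty)=1$, \eqref{bezout} shows that $V$ is bounded there.
The last two assertions follow from \eqref{S} and Lemma~\ref{lem:an}.
\end{proof}

For densely defined sectorial $A$ we have $B=\sqrt A$, and we recover the identity $T_\alpha=c_\alpha A^\alpha$ of \cite{MS}.

\section{Examples and outlook}

\begin{example}[A damped Schr\"odinger operator in $L^p$]
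Let $1<p<\infty$, $X=L^p(\R^d)$, $B=1-i\Delta$ with domain $W^{2,p}(\R^d)$, and $A=B^2$.
The spectrum $\{(1+ir)^2:r\ge0\}$ of $A$ lies in no sector of angle less than $\pi$, so $A$ is not sectorial. We claim that
\[
 \eqref{P}\text{ is well posed}\quad\Longleftrightarrow\quad\Re\alpha\le\frac12-d\,\Bigl|\frac12-\frac1p\Bigr| .
\]
We use Miyachi's theorem \cite{Miy}: for real $\sigma$, the function $m_\sigma(\xi):=(1+\abs\xi^2)^{-\sigma}\e^{-i\abs\xi^2}$
is a Fourier multiplier of $L^p$ if and only if $\sigma\ge d\abs{\frac12-\frac1p}$.

Condition $(\mathrm L_\alpha)$ holds by Corollary~\ref{cor:count}, and $B$ is tempered by Mikhlin's theorem.
After a dilation, the symbol of $(1+tB)^{-\beta}\e^{-tB}$ is $\e^{-t}(1+t+i\abs\xi^2)^{-\beta}\e^{-i\abs\xi^2}$.
This is $m_{\Re\beta}$ times a Mikhlin symbol of norm at most $C\e^{-t}(1+t)^C$. So the inequality implies \eqref{S}.

Conversely, let \eqref{P} be well posed.
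If $x$ has Fourier transform in $\Cc(\R^d)$, the symbol $\phi(t+it\abs\xi^2)$ produces a solution with initial value $x$.
Hence $\phi(1+i\abs\xi^2)$ is a multiplier of $L^p$.
By \eqref{h}, $m_{\Re\beta}$ is the product of this function with a Mikhlin symbol, up to a term in $\Cc(\R^d)$. This gives the inequality.
\end{example}

Let $\Sigma(A)$ be the set of real $\alpha>0$ for which \eqref{P} is well posed.
In the next two examples $\alpha$ is real. We write $E:=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

\begin{example}[The threshold for existence]\label{ex:jordan}
Let $0\le b<1/2$, and let $\theta_n:=n^b$ or $\theta_n:=n^b\log(n+1)$.
Put $z_n:=1+in$, $B_n:=z_n+\theta_nE$, and $A_1:=\bigoplus_{n\ge1}B_n^2$ in $\ell^2(\C^2)$.
Each block is sectorial. So \eqref{P} is well posed exactly when
\[
 \phi(tB_n)=\phi(tz_n)+\theta_nt\phi'(tz_n)E
\]
is bounded in $n$ and $t$. By \eqref{h}, the first term is bounded if and only if $\beta\ge0$.
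In that case $t\abs{\phi'(tz_n)}\le Cn^{-1}(1+tn)^{1-\beta}\e^{-t}\le Cn^{-\beta}$, and this order is attained at $t=1$.
The condition is therefore $\theta_n=O(n^\beta)$, and $\Sigma(A_1)$ is $(0,\frac12-b]$ or $(0,\frac12-b)$, respectively.
The square root in Theorem~\ref{thm:main} is $B=\bigoplus B_n$.
Since $\norm{\e^{-tB_n}}\ge t\e^{-t}\theta_n$, the operator $-B$ does not generate a $C_0$-semigroup if $b>0$.
\end{example}

\begin{example}[The threshold for uniqueness]\label{ex:shift}
Let $0\le c\le1/2$. Put $w:=1$ on $(-\infty,0]$, and for $y>0$ let $w(y):=(1+y)^c$ or $w(y):=(1+y)^c\log(\e+y)$.
The left translations form a contraction semigroup on $L^2(\R,w^2\dd y)$ with generator $-B=\partial_y$. Let $A_2:=B^2$.
By Proposition~\ref{prop:HY}, $(\mathrm H_\alpha)$ holds for $0<\alpha\le1/2$.

If $w(t)=O(t^\beta)$ as $t\to\infty$, then $v(t):=f(\cdot+t)$ with $0\ne f\in\Cc(\R)$ violates $(\mathrm L_\alpha)$.
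Otherwise $t^\beta/w(t)\to0$. In this case let $v$ be as in $(\mathrm L_\alpha)$, and let $\chi\in\Cc(\R)$.
The function $(v(t)*\chi)(y)$ solves the wave equation, so it equals $f(y+t)+g(y-t)$ for some $f$ and $g$.
It is bounded by $C(1+\abs t)^\beta/w(y)$, and thus tends to $0$ along $y=y_0+\abs t$ as $t\to\pm\infty$, for every $y_0$.
It follows that $f$ and $g$ are constant with sum $0$. Hence $v=0$.
So $\alpha\in(0,\frac12]$ belongs to $\Sigma(A_2)$ if and only if $\alpha>\frac12-c$ or $\alpha\ge\frac12-c$, respectively.
\end{example}

\begin{thm}
For every closed operator $A$, the set $\Sigma(A)$ is either $(0,\infty)$ or a possibly empty subinterval of $(0,1/2]$.
Each of these sets occurs for an operator in a Hilbert space.
\end{thm}

\begin{proof}
Condition $(\mathrm L_\alpha)$ is preserved when $\alpha$ increases.
Condition \eqref{S} is preserved when $\alpha$ decreases, because $(1+z)^{-\varepsilon}\in\E$ for $\varepsilon>0$.
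So $\Sigma(A)$ is an interval by Theorem~\ref{thm:main}, and Corollary~\ref{cor:sect} gives the alternative.
Finally, $\Sigma(0)=(0,\infty)$ and $\Sigma(A_1\oplus A_2)=\Sigma(A_1)\cap\Sigma(A_2)$.
Examples~\ref{ex:jordan} and~\ref{ex:shift} therefore produce every subinterval of $(0,1/2]$.
\end{proof}

\begin{example}[The role of the graph norm]\label{ex:graph}
Let $A:=\bigoplus_{n\ge1}M_n$ in $\ell^2(\C^2)$, where $M_n:=n+n^2E$.
This operator is densely defined and invertible.
It is not sectorial, since $\norm{(\lambda+M_n)^{-1}}\ge n^2/(\lambda+n)^2\to1$ as $n\to\infty$, for each $\lambda>0$.
The formula $f(M_n)=f(n)+n^2f'(n)E$ shows that $\phi(\zeta\sqrt{M_n})M_n^{-1}$ is bounded in $n$ and $\zeta\in S_{\pi/4}$.
So for every $\alpha$, each $x\in\D(A)$ has a unique solution, and it extends to a bounded holomorphic $X$-valued function on $S_{\pi/4}$.
\end{example}

Our proof of necessity rests on a product formula that is special to the Bessel operator.
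We leave open whether the extension problem for an arbitrary fixed Krein string, as in \cite{HL,KM}, has a characterisation of the same kind.

\begin{thebibliography}{99}

\bibitem{ABHN} W.~Arendt, C.~J.~K. Batty, M.~Hieber and F.~Neubrander,
\emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd edition, Birkh\"auser, 2011.

\bibitem{AEW} W.~Arendt, A.~F.~M. ter Elst and M.~Warma,
Fractional powers of sectorial operators via the Dirichlet-to-Neumann operator,
\emph{Comm. Partial Differential Equations} 43 (2018), 1--24.

\bibitem{Bal} A.~V. Balakrishnan,
Fractional powers of closed operators and the semigroups generated by them,
\emph{Pacific J. Math.} 10 (1960), 419--437.

\bibitem{BHM} C.~Batty, M.~Haase and J.~Mubeen,
The holomorphic functional calculus approach to operator semigroups,
\emph{Acta Sci. Math. (Szeged)} 79 (2013), 289--323.

\bibitem{BS} A.~Biswas and P.~R. Stinga,
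Sharp extension problem characterizations for higher fractional power operators in Banach spaces,
arXiv:2309.12512.

\bibitem{CS} L.~Caffarelli and L.~Silvestre,
An extension problem related to the fractional Laplacian,
\emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem{deL} R.~deLaubenfels,
Incomplete iterated Cauchy problems,
\emph{J. Math. Anal. Appl.} 168 (1992), 552--579.

\bibitem{Dore} G.~Dore,
Dirichlet problem for second-order abstract differential equations,
\emph{Electron. J. Differential Equations} 2020, No.~107, 1--16.

\bibitem{GMS} J.~E. Gal\'e, P.~J. Miana and P.~R. Stinga,
Extension problem and fractional operators: semigroups and wave equations,
\emph{J. Evol. Equ.} 13 (2013), 343--368.

\bibitem{Haase} M.~Haase,
\emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, 2006.

\bibitem{HL} D.~Hauer and D.~Lee,
Functional calculus via the extension technique: a first hitting time approach,
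arXiv:2101.11305.

\bibitem{KM} M.~Kwa\'snicki and J.~Mucha,
Extension technique for complete Bernstein functions of the Laplace operator,
\emph{J. Evol. Equ.} 18 (2018), 1341--1379.

\bibitem{Lev} B.~M. Levitan,
Expansion in Fourier series and integrals with Bessel functions (Russian),
\emph{Uspekhi Mat. Nauk} 6 (1951), no.~2, 102--143.

\bibitem{MaSa} C.~Mart\'inez and M.~Sanz,
\emph{The Theory of Fractional Powers of Operators}, North-Holland, 2001.

\bibitem{MS} J.~Meichsner and C.~Seifert,
On the harmonic extension approach to fractional powers in Banach spaces,
\emph{Fract. Calc. Appl. Anal.} 23 (2020), 1054--1089.
Section numbers refer to the version of May 2019, arXiv:1905.06779.

\bibitem{Miy} A.~Miyachi,
On some singular Fourier multipliers,
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 28 (1981), 267--315.

\bibitem{MO} S.~A. Molchanov and E.~Ostrovskii,
Symmetric stable processes as traces of degenerate diffusion processes,
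\emph{Theory Probab. Appl.} 14 (1969), 128--131.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.

\bibitem{PS} F.~Periago and B.~Straub,
On the existence and uniqueness of solutions for an incomplete second-order abstract Cauchy problem,
\emph{Studia Math.} 155 (2003), 183--193.

\bibitem{ST} P.~R. Stinga and J.~L. Torrea,
Extension problem and Harnack's inequality for some fractional operators,
\emph{Comm. Partial Differential Equations} 35 (2010), 2092--2122.

\bibitem{Vu} V\~u Qu\^oc Ph\'ong,
On the spectrum, complete trajectories, and asymptotic stability of linear semi-dynamical systems,
\emph{J. Differential Equations} 105 (1993), 30--45.

\end{thebibliography}

\end{document}
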